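\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}

\begin{document}

\title[Tensor products and Schubert calculus]{Tensor products of Demazure modules and Schubert calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 05E10; Secondary 14M15, 14N15, 20G05}

\keywords{Demazure modules, tensor products, excellent filtrations, Schubert filtrations, key polynomials, Demazure atoms, Richardson varieties.}

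\begin{abstract}
A tensor product of Demazure modules need not be filtered by Demazure modules, and Polo and van der Kallen each asked whether a weaker filtration always exists. In this article, we reduce both questions to Schubert calculus and answer them for every complex semisimple group. Schubert filtrations always exist precisely in types $A_1,\ldots,A_4$, and relative Schubert filtrations precisely in these types and $B_2$. The first are obstructed by Schubert structure constants greater than one, and the second by intersections of three Schubert varieties which are curves of positive genus. As an application, we show that the Reiner--Shimozono conjecture on products of key polynomials, known to hold in three variables and to fail in twenty-eight, holds in five variables and fails in seven.
\end{abstract}

\maketitle

%
\section{Introduction}
%
\label{sec:introduction}

Let $G$ be a simply-connected complex semisimple group with Borel subgroup $B$, Weyl group $W$ and dominant weights $P^+$. Given $\lambda\in P^+$ and $w\in W$, a vector of weight $w\lambda$ in the simple module $V(\lambda)$ generates a $B$-module $V_w(\lambda)$, called a \emph{Demazure module}. A filtration of a $B$-module is \emph{excellent} if its successive quotients are Demazure modules. By a theorem of Mathieu \cite{Mat89}, the product $V_w(\lambda)\otimes V_u(\mu)$ has an excellent filtration when $w$ is the identity. For general $w$ this fails already in type $A_2$ \cite{vdK89}.

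The analogous question for Demazure crystals is well understood. Kouno \cite{Kou20} determined when a tensor product of Demazure crystals is a direct sum of Demazure crystals, and Assaf, Dranowski and Gonz\'alez \cite{ADG} proved this happens exactly when the product is extremal. They also observed that the crystal can fail to decompose when the module has an excellent filtration. This led them to ask what governs the filtrations of the modules, and whether some other product of crystals preserves extremality.

Two weaker filtrations have been proposed. A \emph{Schubert filtration} allows as quotients any sums of Demazure submodules of a simple module, and a \emph{relative Schubert filtration} has as quotients the modules whose characters are Demazure atoms. Polo \cite[Question~2.9]{Pol89} asked whether every tensor product of two Demazure modules has a Schubert filtration, and van der Kallen \cite[\S6.3, Question~1]{vdK93} asked whether it has a relative Schubert filtration. In type $A$, the character version of the latter is the conjecture of Reiner and Shimozono, recorded in \cite{Pun16}, that a product of two key polynomials is a nonnegative sum of Demazure atoms. Pun \cite{Pun16} proved the conjecture in three variables. Assaf and Quijada \cite{AQ19} and Assaf \cite{Assaf} treated products in which one factor is a Schur polynomial in an initial set of the variables.

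None of these statements holds in general. Hodges \cite{Hod26} recently disproved the Reiner--Shimozono conjecture in $28$ variables, and so answered van der Kallen's question negatively in type $A_{27}$. He also reports earlier, unpublished counterexamples for Schubert filtrations, due to van der Kallen and, in type $A_5$, to Stembridge.

In this paper, we identify the obstruction to each filtration. Our first main result settles the questions of Polo and van der Kallen for every group.

\begin{theorem}\label{thm:types}
  The modules $V_w(\lambda)\otimes V_u(\mu)$, for $w,u\in W$ and $\lambda,\mu\in P^+$, all have
  \begin{enumerate}
  \item Schubert filtrations if and only if each simple factor of $G$ has type $A_1$, $A_2$, $A_3$ or $A_4$;
  \item relative Schubert filtrations if and only if each simple factor of $G$ has type $A_1$, $A_2$, $A_3$, $A_4$ or $B_2$.
  \end{enumerate}
\end{theorem}

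The source of these lists is Schubert calculus. Let $\Omega_w\subseteq G/B$ be the Schubert variety indexed by $w^{-1}$, and let $\sigma_w$ be its cohomology class. Let $Y(w,u,v)$ be the intersection of general translates of $\Omega_w$, $\Omega_u$ and $\Omega_v$. Our second main result holds in all types. Here $\le_R$ is the right weak order, and a class is \emph{multiplicity-free} if each of its coefficients in the Schubert basis is $0$ or $1$.

\begin{theorem}\label{thm:criteria}
  Fix $w,u\in W$, and let $w',u'$ range over all elements with $w\le_R w'$ and $u\le_R u'$. The modules $V_{w'}(\lambda)\otimes V_{u'}(\mu)$, for $\lambda,\mu\in P^+$, all have
  \begin{enumerate}
  \item excellent filtrations if and only if each product $\sigma_{w'}\sigma_{u'}$ is zero or a Schubert class;
  \item Schubert filtrations if and only if each product $\sigma_{w'}\sigma_{u'}$ is multiplicity-free;
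  \item relative Schubert filtrations if and only if each one-dimensional $Y(w',u',v)$, for $v\in W$, is a union of rational curves.
  \end{enumerate}
  In (1) and (2), the filtrations all exist as soon as the characters all have the corresponding nonnegative expansions.
\end{theorem}

The proof rests on showing that the vector bundle on $G/B$ attached to a tensor product of Demazure modules is filtered by structure sheaves of Richardson varieties. We build on the filtration of dominant line bundles found by Mathieu \cite{Mat00} and by Littelmann and Seshadri \cite{LS03}, and on Brion's work on general translates \cite{Bri02} and multiplicity-free subvarieties \cite{Bri03}. The only machine computation we use is Knutson's verification \cite{Knu01} that no Schubert structure constant for $SL_n$ with $n\le5$ exceeds $1$.

We find an intersection $Y(w,u,v)$ of genus one for $SL_6$, and one of higher genus for $SL_7$. The latter is detected by characters, which gives the following application.

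\begin{theorem}\label{thm:keys}
  The Reiner--Shimozono conjecture holds in $n$ variables for $n\le 5$ and fails for $n\ge7$.
\end{theorem}

Thus only $n=6$ remains undecided, and there the statement for modules is false. We end by returning to the question of a modified tensor product for Demazure crystals.

%
\section{Demazure modules}
%
\label{sec:demazure}

All modules are rational and finite dimensional. Let $P$ be the weight lattice, with a $W$-invariant norm, and let $I$ index the simple roots $\alpha_i$, the fundamental weights $\omega_i$ and the minimal parabolic subgroups $P_i\supset B$. We number Dynkin diagrams as in Bourbaki. Set $\rho=\sum_i\omega_i$, let $w_0$ be the longest element of $W$, and write $\C_\xi$ for the one-dimensional $B$-module of weight $\xi$.

We denote Bruhat order by $\preceq$, and call a nonempty subset $S\subseteq W$ an \emph{ideal} if it is closed downward under $\preceq$. Let $s_i*w$ be the larger of $w$ and $s_iw$, and set $s_i*S=S\cup s_iS$. Iterating along a reduced expression for $z$ defines $z*w$ and $z*S$. Note $w\le_R w*y$ for all $w,y\in W$.

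The Demazure crystals $\B_w(\lambda)\subseteq\B(\lambda)$ have the following properties \cite{Kas93,Lit94}.
\begin{enumerate}
\item[(D1)] There is a weight basis $\{v_b\}_{b\in\B(\lambda)}$ of $V(\lambda)$ such that each $V_w(\lambda)$ is spanned by the $v_b$ with $b\in\B_w(\lambda)$.
\item[(D2)] The subset $\B_w(\lambda)$ is \emph{extremal}: an $i$-string which meets it either lies in it or meets it only in the highest element. The union of these strings is $\B_{s_i*w}(\lambda)$, and $V_{s_i*w}(\lambda)$ is the $P_i$-module generated by $V_w(\lambda)$.
\item[(D3)] For each $b\in\B(\lambda)$, there is an element $\iota(b)\in W$ such that $b\in\B_w(\lambda)$ if and only if $\iota(b)\preceq w$.
\end{enumerate}

\begin{definition}
  For $S$ an ideal, the \emph{Schubert module} $V_S(\lambda)$ is $\sum_{w\in S}V_w(\lambda)$. For $\xi=w\lambda$, we write $D(\xi)=V_w(\lambda)$. The \emph{atom} $A(\xi)$ is the quotient of $D(\xi)$ by the sum of the modules $V_v(\lambda)$ properly contained in it.

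  A filtration is \emph{excellent}, \emph{Schubert} or \emph{relative Schubert} if its successive quotients are, respectively, Demazure modules, Schubert modules or atoms.
\end{definition}

These are dual to the notions in \cite{Pol89,vdK93}. By (D1) and (D3), the module $V_S(\lambda)$ has a basis indexed by those $b$ with $\iota(b)\in S$, and $A(\xi)$ has a basis indexed by those $b$ with $\iota(b)\lambda=\xi$. Removing maximal elements from $S$ one at a time filters $V_S(\lambda)$ by atoms. Hence each of the three kinds of filtration gives rise to the next. Notice $A(\xi)$ is generated by a vector of weight $\xi$, and its other weights have smaller norm.

%
\section{Criteria for filtrations}
%
\label{sec:criteria}

Van der Kallen gave cohomological criteria for two of the three filtrations.

\begin{theorem}[{\cite{vdK89}, \cite[Ch.~3]{vdK93}}]\label{thm:vdk}
  Let $N$ be a $B$-module.
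  \begin{enumerate}
  \item The group $\Ext^p_B(A(\xi),D(\eta)^*)$ is $\C$ if $p=0$ and $\eta=-\xi$, and is $0$ otherwise.
  \item $N$ has an excellent filtration if and only if $\Ext^1_B(N,A(\eta)^*)=0$ for all $\eta\in P$.
  \item $N$ has a relative Schubert filtration if and only if $\Ext^1_B(N,D(\eta)^*)=0$ for all $\eta\in P$.
  \end{enumerate}
\end{theorem}

In particular, on modules with relative Schubert filtrations, the functor $\Hom_B(-,D(-\xi)^*)$ is exact, and its dimension is the multiplicity of $A(\xi)$. We need a similar test for Schubert filtrations.

\begin{proposition}\label{prop:schubert-test}
  Suppose $N$ has a relative Schubert filtration and
  \[ \Ext^1_B\left(N,(V(\nu)/V_v(\nu))^*\right)=0 \]
  for all $\nu\in P^+$ and $v\in W$. Then $N$ has a Schubert filtration.
\end{proposition}

\begin{proof}
  We use the vanishing only through its consequence that the maps
  \begin{equation}\label{eq:lift}
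    \Hom_B(N,V(\nu)^*)\longrightarrow\Hom_B(N,V_v(\nu)^*)
  \end{equation}
  are all surjective.

  Choose $\lambda\in P^+$ of maximal norm such that an atom indexed by an element of $W\lambda$ occurs in $N$. Let $\xi\in W\lambda$, and let $\zeta\notin W\lambda$ have norm at most that of $\lambda$. The module $D(-\zeta)^*$ has socle $\C_\zeta$ and does not have $\xi$ as a weight. Thus $\Hom_B(A(\xi),D(-\zeta)^*/\C_\zeta)=0$, and Theorem~\ref{thm:vdk}(1) gives $\Ext^1_B(A(\xi),\C_\zeta)=0$. We may therefore reorder the filtration so that the atoms indexed by $W\lambda$ form a submodule $N'$. Both sides of \eqref{eq:lift} count only atoms indexed by $-W\nu$, so $N'$ and $N/N'$ inherit the surjectivity. By induction on dimension, we may assume $N=N'$.

  Now for $\xi\in W\lambda$, the multiplicity of $A(\xi)$ is the dimension of the weight space $N_\xi$. The image of a nonzero map $N\to D(-\xi)^*$ contains the socle, so the map is nonzero on $N_\xi$. Comparing dimensions, restriction gives a bijection $\Hom_B(N,D(-\xi)^*)\to N_\xi^*$. By \eqref{eq:lift} with $\nu=-w_0\lambda$, every such map factors through $V(\lambda)$. Hence, setting $E=\Hom_B(N,V(\lambda))^*$, the natural map
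  \[ \phi: N\longrightarrow V(\lambda)\otimes E \]
  is injective on $N_\xi$ for each $\xi\in W\lambda$.

  Write $\phi(N_{w\lambda})=V(\lambda)_{w\lambda}\otimes E_w$. Then $\phi(N)$ contains $V_w(\lambda)\otimes E_w$. It follows that $E_v\supseteq E_w$ whenever $v\preceq w$, and that
  \[ \phi(N)\supseteq\bigoplus_{b\in\B(\lambda)} v_b\otimes E_{\iota(b)} . \]
  The right side has dimension $\sum_{\xi\in W\lambda}\dim A(\xi)\dim N_\xi=\dim N$, so $\phi$ is an isomorphism onto it. Finally, choose a complete flag $E^0\subset E^1\subset\cdots$ in $E$, and filter $\phi(N)$ by its intersections with $V(\lambda)\otimes E^j$. The $j$th quotient is the span of the $v_b$ for which $\iota(b)$ lies in
  \[ S_j=\{w\in W\mid E_w\cap E^j\not\subseteq E^{j-1}\}. \]
  This set is closed downward, so the quotient is zero or $V_{S_j}(\lambda)$.
\end{proof}

%
\section{Schubert varieties}
%
\label{sec:schubert}

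Let $X=G/B$, with projections $p_i:X\to G/P_i$. Let $X_z=\overline{BzB/B}$, so that $\Omega_w=X_{w^{-1}}$, and let $X^z=w_0X_{w_0z}$ be the opposite Schubert variety, of codimension $\ell(z)$. We write $\partial X_z$ and $\partial X^z$ for the complements of the open cells, and $X_S$ for the reduced union of the $X_z$ over an ideal $S$. The following facts can be found in \cite{Bri02,Bri05,BK05,BL03}.
\begin{enumerate}
\item[(S1)] We have $R^1p_{i*}\cO_{\Omega_y}=0$ and $p_{i*}\cO_{\Omega_y}=\cO_{p_i(\Omega_y)}$. In particular, the functor $\Pi_i=p_i^*p_{i*}$ sends $\cO_{\Omega_y}$ to $\cO_{\Omega_{s_i*y}}$.
\item[(S2)] The scheme $X_S\cap X_{S'}$ is reduced, and so equals $X_{S\cap S'}$.
\item[(S3)] The \emph{Richardson variety} $X_y\cap X^z$ is nonempty exactly when $z\preceq y$. In this case it is irreducible, normal and Cohen--Macaulay, and its structure sheaf has no higher cohomology. The varieties $X_y$ and $X^z$ are always Tor-independent.
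\item[(S4)] Set $R(w,u)=\Omega_w\cap w_0\Omega_u$. For general $g\in G$, the varieties $R(w,u)$ and $g\Omega_v$ are Tor-independent, and their intersection is empty, or is normal and Cohen--Macaulay of the expected dimension.
\end{enumerate}
Up to translation, the intersection in (S4) is $Y(w,u,v)$. The class of $R(w,u)$ is $\sigma_w\sigma_u$, and its Schubert coefficients are the cardinalities of those $Y(w,u,v)$ with expected dimension zero.

\begin{lemma}\label{lem:union}
  For $S$ an ideal and $z\in W$, the schemes $X_S$ and $X^z$ are Tor-independent. Their intersection is empty if $z\notin S$. Otherwise its structure sheaf has only constant sections and no higher cohomology.
\end{lemma}

\begin{proof}
  If $S$ has a unique maximal element, this is (S3). If not, write $S=S'\cup S''$ for smaller ideals $S',S''$. By (S2), the sequence
  \[ 0\to\cO_{X_S}\to\cO_{X_{S'}}\oplus\cO_{X_{S''}}\to\cO_{X_{S'\cap S''}}\to0 \]
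  is exact. By induction the last two terms are Tor-independent of $\cO_{X^z}$, and hence so is the first. Tensor with $\cO_{X^z}$. If $z\in S$, then on global sections the last map becomes either the difference map $\C^2\to\C$ or the map $\C\to0$. The result follows from the long exact sequence.
\end{proof}

Brion's theorem lets us pass from these unions to Richardson varieties.

\begin{theorem}[{\cite[Thm.~1 and its proof]{Bri03}}]\label{thm:brion}
  Let $R\subseteq X$ be an irreducible closed subvariety whose class is multiplicity-free. There is a flat family of subschemes of $X$ over a smooth connected curve in which one fiber is the reduced union of the Schubert varieties occurring in the class of $R$, and all other fibers are translates of $R$.
\end{theorem}

%
\section{Demazure bundles}
%
\label{sec:bundles}

For $N$ a $B$-module, let $\cL(N)$ be the sheaf of sections of the homogeneous bundle $G\times^BN^*$ on $X$. The functor $\cL$ is contravariant and exact, and it preserves tensor products. We set $\cL_\xi=\cL(\C_\xi)$. Since $G$ is reductive, we have
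\begin{equation}\label{eq:ext}
  \Ext^p_B(N,M^*)=H^p(X,\cL(N)\otimes\cL(M))^G .
\end{equation}

The next statement is a form of the Demazure character formula; compare \cite{Pol89,vdK89}. It follows quickly from extremality.

\begin{lemma}\label{lem:acyclic}
  We have $R^1p_{i*}\cL(V_S(\lambda))=0$ and $\Pi_i\cL(V_S(\lambda))=\cL(V_{s_i*S}(\lambda))$. For every $z\in W$, the bundles $\cL(V_S(\lambda))$ and $\cL(A(\xi))$ have no higher cohomology on $X_z$, and
  \[ H^0(X_z,\cL(V_S(\lambda)))=V_{z*S}(\lambda)^* \]
  as quotients of $V(\lambda)^*$.
\end{lemma}

\begin{proof}
  The bundle $\cL(V_S(\lambda))$ is a quotient of the trivial bundle $\cL(V(\lambda))$, so it has no $H^1$ on $P_i/B\cong\mathbb{P}^1$. The dimension of its space of sections there is thus the sum of $\langle\alpha_i^\vee,\xi\rangle+1$ over the weights $\xi$ of $V_S(\lambda)$. Both a full $i$-string and its highest element alone contribute the size of the string to this sum. By (D2), the sum equals $\dim V_{s_i*S}(\lambda)$. As $V_S(\lambda)$ generates $V_{s_i*S}(\lambda)$ over $P_i$, the natural map from $V_{s_i*S}(\lambda)^*$ to the space of sections is injective, and hence bijective. This proves the first assertion.

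  If $zs_i\prec z$, then $X_z=p_i^{-1}(p_i(X_{zs_i}))$. So by (S1) and the projection formula,
  \[ H^p(X_z,\cL(V_S(\lambda)))=H^p(X_{zs_i},\cL(V_{s_i*S}(\lambda))). \]
  The claims for $V_S(\lambda)$ follow by induction on $\ell(z)$. Lastly, an atom is either a Demazure module or a quotient $V_w(\lambda)/V_S(\lambda)$. In the latter case, its bundle is the kernel of a surjection $\cL(V_w(\lambda))\to\cL(V_S(\lambda))$, which we have just seen is surjective on sections over $X_z$.
\end{proof}

We use the following refinement of the Chevalley formula in $K$-theory.

\begin{theorem}[\cite{Mat00,LS03}]\label{thm:chevalley}
  For $\lambda\in P^+$, the line bundle $\cL_\lambda$ has a finite filtration by coherent subsheaves whose successive quotients are isomorphic to structure sheaves of Schubert varieties.
\end{theorem}

This extends to all Demazure modules, with control over the Schubert varieties that appear.

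\begin{proposition}\label{prop:one-factor}
  For $\lambda\in P^+$, $w\in W$ and any $g\in G$, the bundle $\cL(V_w(\lambda))$ is filtered by structure sheaves of varieties $g\Omega_{w'}$ with $w\le_Rw'$. The bundle $\cL(V(\lambda)/V_w(\lambda))$ is filtered by the ideal sheaves of the same varieties.
\end{proposition}

\begin{proof}
  The bundles are homogeneous, so we may take $g=1$. Let $\cO_{\Omega_{y_1}},\ldots,\cO_{\Omega_{y_r}}$ be the quotients in Theorem~\ref{thm:chevalley}, and let $s_{i_1}\cdots s_{i_\ell}$ be a reduced expression for $w$. By Lemma~\ref{lem:acyclic}, we have $\cL(V_w(\lambda))=\Pi_{i_1}\cdots\Pi_{i_\ell}\cL_\lambda$. By (S1), each $\Pi_i$ is exact on sheaves filtered by structure sheaves of Schubert varieties. Thus $\cL(V_w(\lambda))$ has a filtration $\F_0\subset\cdots\subset\F_r$ with $\F_j/\F_{j-1}\cong\cO_{\Omega_{w*y_j}}$.

  Each quotient has a one-dimensional space of sections and no higher cohomology. Hence the spaces $H^0(X,\F_j)$ form a complete flag in $H^0(X,\cL(V_w(\lambda)))=V(\lambda)^*$. Filter $V(\lambda)^*\otimes\cO_X$ by this flag. The evaluation map to $\cL(V_w(\lambda))$ respects the filtrations and induces the surjections $\cO_X\to\cO_{\Omega_{w*y_j}}$ on successive quotients. Its kernel, which is $\cL(V(\lambda)/V_w(\lambda))$, is therefore filtered by their kernels.
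\end{proof}

%
\section{Tensor products of Demazure modules}
%
\label{sec:tensor}

The freedom to choose $g$ in Proposition~\ref{prop:one-factor} allows us to place the filtrations of two factors in opposite position.

\begin{proposition}\label{prop:richardson}
  Let $N=V_w(\lambda)\otimes V_u(\mu)$. Then $\cL(N)$ is filtered by structure sheaves of Richardson varieties $R(w',u')$ with $w\le_Rw'$ and $u\le_Ru'$. Moreover, the natural map $V(\lambda)^*\otimes V(\mu)^*\to H^0(X,\cL(N))$ is surjective.
\end{proposition}

\begin{proof}
  Applying Proposition~\ref{prop:one-factor} to the first factor with $g=1$ filters $\cL(N)$ by the sheaves $\cO_{\Omega_{w'}}\otimes\cL(V_u(\mu))$. Apply it to the second factor with $g=w_0$. By the Tor-independence in (S3), each of these sheaves is filtered by the $\cO_{R(w',u')}$.

  The two flags of sections give a lexicographic flag in $V(\lambda)^*\otimes V(\mu)^*$ compatible with this filtration. Each of its quotients maps onto the constant sections of the corresponding $\cO_{R(w',u')}$, and by (S3) there are no other sections.
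\end{proof}

To treat relative Schubert filtrations, we also need a reduction to curves.

\begin{lemma}\label{lem:curves}
  Fix $w,u\in W$, and suppose each one-dimensional $Y(w,u,v)$ is a union of rational curves. Then $H^1(Y(w,u,v),\cO)=0$ for all $v\in W$.
\end{lemma}

\begin{proof}
  Fix a general $g$, set $Y_v=R(w,u)\cap g\Omega_v$, and induct on $\ell(v)$. Since $Y_v$ is normal, the claim holds when $\dim Y_v\le1$. So let $C$ be a component of $Y_v$ of dimension at least $2$. A normal complex projective variety has $H^1(\cO)=0$ if and only if every morphism from it to an abelian variety is constant. Let $f$ be such a morphism on $C$.

  The boundary $\partial\Omega_v$ is the zero set of a section of $\cL_\rho$. Hence $H=C\cap g\,\partial\Omega_v$ is the support of an ample divisor, and so is connected. Each irreducible component of $H$ is a component of some $Y_{v'}$ with $v'\prec v$, so by induction $f(H)$ is a point. If $f$ were not constant, the preimage of a hyperplane section missing this point would be a closed subset of positive dimension disjoint from $H$. This contradicts ampleness.
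\end{proof}

We can now show that the conditions of Theorem~\ref{thm:criteria} are sufficient.

\begin{theorem}\label{thm:sufficient}
  Let $N=V_w(\lambda)\otimes V_u(\mu)$, and let $w',u'$ range over all elements with $w\le_Rw'$ and $u\le_Ru'$.
  \begin{enumerate}
  \item If each $\sigma_{w'}\sigma_{u'}$ is zero or a Schubert class, then $N$ has an excellent filtration.
  \item If each $\sigma_{w'}\sigma_{u'}$ is multiplicity-free, then $N$ has a Schubert filtration.
  \item If each one-dimensional $Y(w',u',v)$ is a union of rational curves, then $N$ has a relative Schubert filtration.
  \end{enumerate}
\end{theorem}

\begin{proof}
  By \eqref{eq:ext} and Proposition~\ref{prop:richardson}, we have $\Ext^1_B(N,M^*)=0$ provided $H^1(R,\cL(M))=0$ for every nonempty $R=R(w',u')$. In (1) and (2), Theorem~\ref{thm:brion} degenerates $R$ to a union $X_S$. Since $\cL(M)$ is homogeneous, by semicontinuity it is then enough to show $H^1(X_S,\cL(M))=0$.

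  In (1), $X_S$ is a single Schubert variety. The vanishing holds for every atom $M$ by Lemma~\ref{lem:acyclic}, so Theorem~\ref{thm:vdk}(2) applies.

  For (2), let $\mathcal{I}^z$ be the ideal sheaf of $X^z$. By Lemma~\ref{lem:union}, the sequence
  \[ 0\to\cO_{X_S}\otimes\mathcal{I}^z\to\cO_{X_S}\to\cO_{X_S}\otimes\cO_{X^z}\to0 \]
  is exact, its last two terms have no higher cohomology, and its last map is surjective on sections. So the first term has no higher cohomology either. Now take $g=w_0$ in Proposition~\ref{prop:one-factor}. By Tor-independence the resulting filtrations restrict to $X_S$, which gives the vanishing for both $M=V_v(\nu)$ and $M=V(\nu)/V_v(\nu)$. The result follows from Theorem~\ref{thm:vdk}(3) and Proposition~\ref{prop:schubert-test}.

  For (3), take $g$ general in Proposition~\ref{prop:one-factor}. By (S4), the sheaf $\cO_R\otimes\cL(V_v(\nu))$ is filtered by structure sheaves of varieties $Y(w',u',v')$. These have no $H^1$ by Lemma~\ref{lem:curves}, so Theorem~\ref{thm:vdk}(3) applies.
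\end{proof}

For example, take $G=SL_n$ and $V_u(\mu)=\mathrm{Sym}^m(\C^k)$, with $u$ maximal in its coset for the stabilizer of $\omega_1$. Then $\Omega_u$ consists of the flags whose $k$-plane contains a fixed line, and each $\sigma_{u'}$ is a special class pulled back from the Grassmannian of $k$-planes. The Pieri rule is multiplicity-free \cite{Sot96}, so $V_w(\lambda)\otimes\mathrm{Sym}^m(\C^k)$ has a Schubert filtration for every $n$. This lifts the positivity in \cite{AQ19} from characters to modules.

For the converse, we let the weights grow. No assumption on the elements above $w$ and $u$ is needed here.

\begin{theorem}\label{thm:necessary}
  Fix $w,u\in W$ and set $N_k=V_w(k\rho)\otimes V_u(k\rho)$. In each statement below, assume the hypothesis holds for infinitely many $k$.
  \begin{enumerate}
  \item If the character of $N_k$ is a sum of characters of Demazure modules, then $\sigma_w\sigma_u$ is zero or a Schubert class.
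  \item If it is a sum of characters of Schubert modules, then $\sigma_w\sigma_u$ is multiplicity-free.
  \item If it is a sum of characters of atoms, then $\chi(\cO_{Y(w,u,v)})\ge0$ for all $v$.
  \item If $N_k$ has a relative Schubert filtration, then $H^p(Y(w,u,v),\cO)=0$ for all $v$ and all $p>0$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  The Grothendieck ring $K(X)$ has $\mathbb{Z}$-basis $\{[\cO_{\Omega_v}]\}$, and the class of $\cL(N)$ in it depends only on the character of $N$. Let $d=\dim X$. The element $t=[\cL_\rho]-1$ satisfies $t^{d+1}=0$, and $t^d$ is $d!$ times the class of a point, since $\dim V(k\rho)=(k+1)^d$. Expanding $(1+t)^k$ shows $k^{-d}[\cL_{k\rho}]$ tends to the class of a point in $K(X)\otimes\mathbb{R}$. Apply the linear operators induced by $p_i^*Rp_{i*}$. By (S1) and Lemma~\ref{lem:acyclic}, $k^{-d}[\cL(V_w(k\rho))]$ tends to $[\cO_{\Omega_w}]$. Therefore, with $R=R(w,u)$,
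  \begin{equation}\label{eq:limit}
    \lim_{k\to\infty}k^{-2d}[\cL(N_k)]=[\cO_R].
  \end{equation}

  In (1), Proposition~\ref{prop:one-factor} shows $[\cL(N_k)]$ has nonnegative coefficients in the basis above, and so the same is true of $[\cO_R]$. The coefficients of $[\cO_R]$ are integers with sum $\chi(\cO_R)\le1$. Hence $[\cO_R]$ is zero or a basis element, which proves (1).

  Next, consider the linear forms $\chi_v(F)=\chi(F\cdot[\cO_{\Omega_v}])$ on $K(X)$. By (S4), we have $\chi_v([\cO_R])=\chi(\cO_{Y(w,u,v)})$. By Lemma~\ref{lem:acyclic}, we have $\chi_v\le\chi_{w_0}$ on the bundle of any Schubert module and $\chi_v\ge0$ on the bundle of any atom. Passing to the limit \eqref{eq:limit}, the second inequality gives (3). The first gives $\chi(\cO_{Y(w,u,v)})\le\chi(\cO_R)\le1$, and applying this when $Y(w,u,v)$ is finite gives (2).

  For (4), consider the variety
  \[ Z=\{(gB,x,y)\in\Omega_v\times X\times X\mid x\in gX_w,\ y\in gX_u\} \]
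  with its projection $\pi:Z\to X\times X$. The fiber over $(g_1B,g_2B)$ is $\Omega_v\cap g_1\Omega_w\cap g_2\Omega_u$, so the general fiber is $Y(w,u,v)$. Set $\E_k=\cL_{k\rho}\boxtimes\cL_{k\rho}$. As $Z\to\Omega_v$ is locally trivial with fiber $X_w\times X_u$, Lemma~\ref{lem:acyclic} gives
  \[ H^p(Z,\pi^*\E_k)=H^p(\Omega_v,\cL(N_k)). \]
  By the same lemma, the right side vanishes for $p>0$ whenever $N_k$ is filtered by atoms. For large $k$, by Serre's theorems, the left side is the space of sections of the globally generated sheaf $R^p\pi_*\cO_Z\otimes\E_k$. Thus $R^p\pi_*\cO_Z=0$ for all $p>0$, and (4) follows by generic flatness and base change.
\end{proof}

Theorem~\ref{thm:criteria} follows by applying Theorems~\ref{thm:sufficient} and \ref{thm:necessary} to each pair $(w',u')$.

%
\section{Irrational intersections}
%
\label{sec:irrational}

It remains to decide when a triple intersection can have higher cohomology. For this, it is convenient to index by codimension. Let $\sigma^z$ be the class of $X^z$, which is a translate of $\Omega_{z^{-1}w_0}$. Let $h_\xi$ be the divisor class of $\cL_\xi$, and set $h_i=h_{\omega_i}$. The canonical class of $X^z$ is $-h_\rho-\partial X^z$ by a theorem of Ramanathan \cite{Ram87}. The Chevalley formula states that, on $X^z$,
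\begin{equation}\label{eq:chevalley}
  h_\xi\sim\sum_\beta\langle\beta^\vee,\xi\rangle X^{zs_\beta}
  \qquad\mbox{and}\qquad
  \partial X^z=\sum_\beta X^{zs_\beta},
\end{equation}
where both sums run over the positive roots $\beta$ with $\ell(zs_\beta)=\ell(z)+1$.

Let $Y$ be the intersection of general translates of $X^{z_1},X^{z_2},X^{z_3}$, and let $\partial_j$ be the divisor cut on $Y$ by the $j$th boundary. Outside a subset of codimension two in $Y$, the three translates are smooth and transverse. Since $K_X=-2h_\rho$, adjunction gives
\begin{equation}\label{eq:canonical}
  K_Y=h_\rho-\partial_1-\partial_2-\partial_3 .
\end{equation}
The boundaries are easiest to control for the longest elements $w_J$ of the parabolic subgroups $W_J$, where $J\subseteq I$.

\begin{lemma}\label{lem:parabolic}
  Suppose $z_j=w_{J_j}$ for $j=1,2,3$, and let $m_i$ be the number of $j$ with $i\in J_j$. Then $\partial X^{z_j}\sim\sum_{i\notin J_j}h_i$ on $X^{z_j}$, and $K_Y=\sum_i(m_i-2)h_i$.
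\end{lemma}

\begin{proof}
  Let $w_Js_\beta$ cover $w_J$. Then $w_Js_\beta\notin W_J$, and a reduced word for $w_J$ is obtained from one for $w_Js_\beta$ by deleting a single letter. That letter must be some $s_k$ with $k\notin J$, and all the other letters lie in $W_J$. Hence $\beta^\vee\in W_J\alpha_k^\vee$. The weight $\xi=\sum_{i\notin J}\omega_i$ is fixed by $W_J$, so $\langle\beta^\vee,\xi\rangle=1$. Now apply \eqref{eq:chevalley} and \eqref{eq:canonical}.
\end{proof}

Suitable choices of the three subsets produce varieties with trivial canonical class.

\begin{proposition}\label{prop:irrational}
  In each of the types $A_5$, $B_3$, $C_3$, $D_4$ and $G_2$, some triple intersection $Y$ has $H^p(Y,\cO)\neq0$ for some $p>0$.
\end{proposition}

\begin{proof}
  Take $z_j=w_{J_j}$ as follows, where the last column is computed by Lemma~\ref{lem:parabolic}.
  \[
  \begin{array}{c|ccc|c|l}
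    & J_1 & J_2 & J_3 & \dim Y & K_Y\\ \hline
    A_5 & \{1,2,4,5\} & \{2,3,5\} & \{1,3,4\} & 1 & 0\\
    B_3 & \{1,2\} & \{1,2\} & \{2\} & 2 & h_2-2h_3=-h_{\alpha_3}\\
    C_3 & \{1,3\} & \{1,3\} & \{1,3\} & 3 & h_1-2h_2+h_3=-h_{\alpha_2}\\
    D_4 & \{1,3,4\} & \{1,3,4\} & \{1,3,4\} & 3 & h_1-2h_2+h_3+h_4=-h_{\alpha_2}\\
    G_2 & \{2\} & \{2\} & \{2\} & 3 & h_2-2h_1=-h_{\alpha_1}
  \end{array}
  \]
  Suppose for now that $Y$ is nonempty. In type $A_5$, its components are curves of genus one. In the other types, $K_Y=-h_{\alpha_i}$ for an index $i$ lying in no $J_j$. Thus $Y$ is a $\mathbb{P}^1$-bundle over $\overline{Y}=p_i(Y)$, with relative canonical class $-h_{\alpha_i}$. So $\overline{Y}$ has trivial canonical class and dimension $p>0$. By Serre duality, $H^p(Y,\cO)=H^p(\overline{Y},\cO)\ne0$. It remains to show $\sigma^{z_1}\sigma^{z_2}\sigma^{z_3}\neq0$.

  In type $A_5$, we have $z_1=321654$, $z_2=143265$ and $z_3=215436$. The class $\sigma^z$ is represented by the Schubert polynomial $\Sch_z(x)$, for which we refer to \cite{Mac91}. The diagram automorphism sends $x_i$ to $y_i=-x_{7-i}$, and $\Sch_{w_J}$ factors over the connected components of $J$. So the three classes are
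  \[ x_1^2x_2\,y_1^2y_2, \qquad \Sch_{1432}(x)\,y_1, \qquad x_1\,\Sch_{1432}(y). \]
  Their product is $f(x)f(y)$ where, writing $x^{abc}=x_1^ax_2^bx_3^c$,
  \[ f(x)=x_1^3x_2\,\Sch_{1432}(x)=x^{520}+x^{511}+x^{430}+x^{421}+x^{331}. \]
  A monomial of degree $15$ in $x_1,\ldots,x_6$ has integral zero unless its exponents are a permutation of $(5,4,3,2,1,0)$, in which case the integral is the sign of that permutation. In $x_1f(x)f(y)$, only $x^{530}y^{421}$, $x^{521}y^{430}$ and $x^{431}y^{520}$ contribute, and each contributes $1$. By symmetry,
  \begin{equation}\label{eq:cubic}
    \int_X h_1\,\sigma^{321654}\sigma^{143265}\sigma^{215436}=\int_X h_5\,\sigma^{321654}\sigma^{143265}\sigma^{215436}=3 .
  \end{equation}

  In type $B_3$, take the simple roots to be $x_1-x_2$, $x_2-x_3$ and $x_3$. No iterated divided difference of $x_1^2x_2$ involves $x_3$, so all are killed by the third divided difference. Hence $x_1^2x_2$ represents $\sigma^{s_1s_2s_1}$, just as in type $A_2$, and the product is $x_1^4x_2^2(x_1+x_2)$. Here a monomial of degree $9$ has nonzero integral exactly when its exponents are a permutation of $(5,3,1)$. Multiplying by $x_1x_3$ shows the product is nonzero.

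  In the last three types, the common set $J$ contains no adjacent nodes, so by \eqref{eq:chevalley} the product is $\prod_{i\in J}h_i^3$. By the Weyl dimension formula, $\int_X h_\xi^{\dim X}$ is a positive constant times $\prod_{\beta>0}\langle\beta^\vee,\xi\rangle$. Thus the product is nonzero provided we can assign to each $i\in J$ three positive roots involving $\alpha_i$, without repetition. The number of positive roots involving at least one of $r$ given nodes of $J$ is $5$ in type $G_2$, at least $5,8$ for $r=1,2$ in type $C_3$, and $6,9,11$ for $r=1,2,3$ in type $D_4$. Each is at least $3r$, so Hall's theorem gives the assignment.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:types}]
  For $J\subseteq I$, the flag variety of the corresponding Levi subgroup is $X_{w_J}$. For $z\in W_J$, a general translate of $X^z$ meets it in a general translate of its own opposite Schubert variety indexed by $z$. Intersecting two such translates with $X_v$, for $v\in W_J$, shows that every triple intersection for the Levi subgroup is also one for $G$.

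  Every connected Dynkin diagram other than $A_1,\ldots,A_4$ and $B_2$ contains one of the five in Proposition~\ref{prop:irrational}. So if $G$ has such a factor, Theorem~\ref{thm:necessary}(4) gives a tensor product with no relative Schubert filtration, and hence no Schubert filtration. In type $B_2$, the square of the hyperplane class of the three-dimensional quadric is twice the class of a line. So if $G$ has a factor $B_2$, Theorem~\ref{thm:necessary}(2) gives a tensor product with no Schubert filtration.

  For the converses we may assume $G$ is simple, since outer tensor products of Schubert modules are Schubert modules, and likewise for atoms. For $SL_n$ with $n\le5$, every Schubert structure constant is $0$ or $1$ \cite[Fact~2]{Knu01}, so Theorem~\ref{thm:sufficient}(2) applies.

  Finally, let $Y$ be a one-dimensional triple intersection in type $B_2$, so that $\sum_j\ell(z_j)=3$. If some $z_j$ is the identity, then $Y$ is a Richardson variety, and is rational by (S3). Otherwise each $z_j$ is a simple reflection. If all three agree, then $Y$ is a union of fibers of $p_1$ or $p_2$. If not, then $K_Y=-h_i$ for some $i$ by Lemma~\ref{lem:parabolic}. The class $h_i$ has positive degree on every irreducible curve except the fibers of one projection, so again each component of $Y$ is rational. Thus Theorem~\ref{thm:sufficient}(3) applies.
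\end{proof}

%
\section{Application to key polynomials}
%
\label{sec:keys}

For $a$ a weak composition of length $n$, the key polynomial $\kappa_a$ and the Demazure atom indexed by $a$ are the characters of $D(a)$ and $A(a)$ for $GL_n$. These are homogeneous, so their expansions may be computed for $SL_n$. By Theorem~\ref{thm:types}, the product $\kappa_a\kappa_b$ is a nonnegative sum of Demazure atoms when $n\le5$.

For $n=6$, the curve in Proposition~\ref{prop:irrational} shows that $D(ka)\otimes D(kb)$ has no relative Schubert filtration for $a=(2,1,0,5,4,3)$, $b=(0,3,2,1,5,4)$ and large $k$. However, that curve has $\chi(\cO)=0$, so Theorem~\ref{thm:necessary}(3) says nothing about the character. With one more variable, we can raise the genus.

\begin{theorem}\label{thm:seven}
  Let $a=(2,1,0,5,4,3,6)$ and $b=(0,3,2,1,6,5,4)$. For all sufficiently large $k$, the expansion of $\kappa_{ka}\kappa_{kb}$ into Demazure atoms has a negative coefficient.
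\end{theorem}

\begin{proof}
  Take $G=SL_7$, and let $Y$ be the triple intersection for
  \[ z_1=3216547,\qquad z_2=1432765,\qquad z_3=4163275 . \]
  The lengths are $6$, $6$ and $8$, so $Y$ is empty or a smooth curve. Since $a=z_1^{-1}w_0\rho$ and $b=z_2^{-1}w_0\rho$, by Theorem~\ref{thm:necessary}(3) it suffices to show $\chi(\cO_Y)<0$, that is, $\deg K_Y>0$.

  Write $c(x,y,z)=\int\sigma^x\sigma^y\sigma^z$. Both $z_1$ and $z_2$ are longest elements of parabolic subgroups, so $\partial_1\sim h_3+h_6$ and $\partial_2\sim h_1+h_4$ by Lemma~\ref{lem:parabolic}. By \eqref{eq:canonical}, we have $K_Y=h_2+h_5-\partial_3$. So by \eqref{eq:chevalley},
  \[ \deg K_Y=\sum_\beta\left(\langle\beta^\vee,\omega_2+\omega_5\rangle-1\right)c(z_1,z_2,z_3s_\beta), \]
  summed over the covers $z_3s_\beta$ of $z_3$. The permutation $z_3$ decreases on each of the blocks of positions $\{1,2\}$, $\{3,4,5\}$ and $\{6,7\}$. Hence every cover exchanges entries of different blocks, and every term is nonnegative. Keeping only the cover which exchanges the first and last entries, we find
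  \[ \deg K_Y\ge c(3216547,1432765,5163274). \]

  To bound this number, recall that for $z\in S_n$, the part of $\Sch_z$ of lowest degree in $x_1$ is $x_1^{z(1)-1}\Sch_{\bar z}(x_2,\ldots,x_n)$, where $\bar z\in S_{n-1}$ is obtained by deleting the first entry and standardizing. Also $x_1^n=0$ in cohomology. Therefore a triple number vanishes if the sum of the three values $z(1)-1$ exceeds $n-1$, and is unchanged by deleting first entries if this sum equals $n-1$. By symmetry, the same holds for last entries and the values $n-z(n)$. Deleting first entries gives
  \[ c(3216547,1432765,5163274)=c(215436,321654,153264). \]

  Abbreviate $c(z)=c(215436,321654,z)$. By \eqref{eq:chevalley}, we have
  \[ h_5\,\sigma^{143265}=\sigma^{153264}+\sigma^{145263}+\sigma^{143562}, \]
  so \eqref{eq:cubic} becomes $c(153264)+c(145263)+c(143562)=3$. Considering last entries, the third term vanishes, and the second is a triple number for $S_5$, hence is at most $1$. Thus $\deg K_Y\ge c(153264)\ge2$.
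\end{proof}

Appending zeros to a composition changes neither its key polynomial nor its Demazure atom. This completes the proof of Theorem~\ref{thm:keys}.

%
\section{Concluding remarks}
%
\label{sec:remarks}

We return to the question in \cite{ADG} of a tensor product which preserves extremality. No rule selecting a subset of $\B(\lambda)\otimes\B(\mu)$ with the correct character can do so for all extremal subsets. For example, take type $A_1\times A_1$ with $\lambda=\omega_1+\omega_2$, and remove the lowest element from $\B(\lambda)$. The result is extremal, and the square of its character has the weight $0$ twice but has neither $-\alpha_1$ nor $-\alpha_2$. Yet in an extremal subset of $\B(\lambda)\otimes\B(\lambda)$ missing these two weights, only the trivial component can contribute the weight $0$.

For Demazure crystals, the natural candidates are subsets meeting each connected component in a union of Demazure crystals. Such unions are extremal, and were characterized locally by Assaf and Gonz\'alez \cite{AG25}.

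\begin{corollary}\label{cor:crystal}
  The following are equivalent.
  \begin{enumerate}
  \item For all $w,u\in W$ and $\lambda,\mu\in P^+$, some subset of $\B(\lambda)\otimes\B(\mu)$ has the character of $V_w(\lambda)\otimes V_u(\mu)$ and meets each component in a possibly empty union of Demazure crystals.
  \item Each simple factor of $G$ has type $A_1$, $A_2$, $A_3$ or $A_4$.
  \end{enumerate}
  In this case, the subset can be taken to be a direct sum of Demazure crystals whenever $V_w(\lambda)\otimes V_u(\mu)$ has an excellent filtration.
\end{corollary}

\begin{proof}
  If (1) holds, every product of two Demazure characters is a sum of characters of Schubert modules, so (2) follows from Theorems~\ref{thm:criteria} and \ref{thm:types}. Given (2), choose a Schubert filtration of $N=V_w(\lambda)\otimes V_u(\mu)$, excellent if possible. The number of its quotients of the form $V_S(\nu)$ is the multiplicity of $A(\nu)$, which is $\dim\Hom_B(N,V(\nu))$. By \eqref{eq:ext} and Proposition~\ref{prop:richardson}, this is at most the multiplicity of $V(\nu)$ in $V(\lambda)\otimes V(\mu)$. So the crystals of the quotients can be placed in distinct components.
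\end{proof}

Three problems remain. First, Corollary~\ref{cor:crystal} proves existence only, and we have no combinatorial rule producing the subset. Second, Theorem~\ref{thm:criteria} characterizes upper sets in weak order rather than individual products. For a single pair $(w,u)$, there is a gap between the sufficient conditions of Theorem~\ref{thm:sufficient} and the necessary conditions of Theorem~\ref{thm:necessary}, as Mathieu's theorem for $w$ the identity shows. Third, we do not know whether the Reiner--Shimozono conjecture holds in six variables. If it does, then by Theorem~\ref{thm:types} the positivity cannot always come from a filtration by atoms.

%
%

\end{document}
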